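\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\k{\kappa}\def\l{\lambda}\def\n{\nabla}\def\p{\partial}\def\s{\sigma}
\def\th{\theta}\def\z{\zeta}\def\L{\Lambda}\def\O{\Omega}\def\D{\Delta}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cL{\mathcal L}
\def\R{\mathbb R}\def\T{\mathbb T}
\def\dz{\,\mathrm dz}\def\dy{\,\mathrm dy}\def\dt{\,\mathrm dt}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Continuation of topological flocks]{Continuation criteria for topological Euler alignment systems in terms of the velocity or the density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

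\begin{abstract}
Smooth solutions of the multi-dimensional Euler alignment system with topological diffusion of order $0<\a<2$ are known to persist while the velocity and the density both remain uniformly Lipschitz. We remove the hypothesis on the density and replace the one on the velocity by a scale invariant condition of Beale--Kato--Majda type: the divergence lies in $L^1_tL^\infty_x$ and the vorticity in $L^1_tB^0_{\infty,\infty}$. When $\a\geq1$ one may instead drop every hypothesis on the velocity, since a solution persists while its density stays away from vacuum and bounded in a H\"older class of any positive exponent. In the plane a criterion on the density alone holds for all $\a$. As an application we construct global nearly aligned flocks under a smallness condition that involves only H\"older norms of the data.
\end{abstract}

\maketitle

\section{Introduction}

Flocking theorems for hydrodynamic models of collective motion concern solutions that exist for all time, and in more than one dimension it is seldom known that they do. One would therefore like to know which quantities have to blow up when a smooth flock breaks down. We consider this question for periodic solutions of the Euler alignment system
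\begin{equation}\label{e:main}
\left\{\begin{aligned}
\p_t\rho+\n\cdot(\rho u)&=0,\\
\p_tu+u\cdot\n u&=p.v.\int\phi(x,y)(u(y,t)-u(x,t))\rho(y,t)\dy,
\end{aligned}\right.
\end{equation}
with the topological kernel of Shvydkoy and Tadmor \cite{ST},
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{n+\a-\tau}d^\tau(x,y)},\qquad
d(x,y)=\Big(\int_{\O(x,y)}\rho\Big)^{1/n}.
\end{equation}
Here $0<\a<2$ and $\tau\ge0$, the case $\tau=0$ being the metric model. The cutoff $h\geq 0$ is smooth, radial, supported in $|z|\le r_0$ and positive on $|z|\leq r_0/2$. The communication domains satisfy $\O(x,y)=\O(y,x)$ and have the form
\[
\O(x,x+z)=x+|z|O_z\O_0,
\]
where $O_z$ is an orthogonal map taking $\mathbf e_1$ to $z/|z|$. The basic domain $\O_0$ is bounded, and smooth except for conical tips at $0$ and $\mathbf e_1$, see \cite{LRS,RS}. As in \cite{ST} it is a body of revolution, so the choice of $O_z$ is immaterial.

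In one dimension the regularity theory rests on an extra conserved quantity, usually called $e$, see \cite{DKRT,ST} and the recent work \cite{LP}. For the metric model this conservation law survives on unidirectional flows. These are now known to be globally regular, by results of Lear and Shvydkoy \cite{LS} for $\a>1$, of Li, Miao, Tan and Xue \cite{LMTX} for $\a=1$, and of Tan and Xue \cite{TX} for $\a<1$. For general flows the law fails.

Reynolds and Shvydkoy \cite{RS} constructed local solutions of \eqref{e:main}--\eqref{e:kernel} with $(u,\rho)\in H^{m+1}\times H^{m+\a}$, $m$ large, and $\rho>0$. Lear, Reynolds and Shvydkoy \cite{LRS} proved that such a solution continues past a time $T$ if
\begin{equation}\label{e:old}
\sup_{t<T}\big(\|\n\rho(t)\|_\infty+\|\n u(t)\|_\infty\big)<\infty,
\end{equation}
which matches the metric criterion of \cite{LS}. To our knowledge \eqref{e:old} has remained the best criterion for general flows, even when $\tau=0$.

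Our first result removes the density from \eqref{e:old} and weakens the condition on the velocity in both time and space. We write $u_q$ for the Littlewood--Paley blocks of $u$, and $\curl u=\n u-(\n u)^\top$. In the three theorems below $(u,\rho)$ is a local non-vacuous solution on a finite interval $[0,T)$, in the class recalled in Section~\ref{s:basic}.

\begin{theorem}\label{t:u}
Let $0<\a<2$. The solution extends beyond $T$ if
\begin{equation}\label{e:BKM}
\int_0^T\big(\|\n\cdot u\|_\infty+\|\curl u\|_{B^0_{\infty,\infty}}\big)\dt<\infty.
\end{equation}
More generally, for every $R\ge1$ there is $c_R>0$, depending only on $R$ and the parameters of the system, such that the solution extends beyond $T$ if
\begin{equation}\label{e:R}
R^{-1}\le\rho\le R\quad\text{on }\T^n\times[0,T)
\end{equation}
and
\begin{equation}\label{e:limsup}
\limsup_{q\to\infty}\int_0^T\|\n u_q\|_\infty\dt<c_R.
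\end{equation}
\end{theorem}

Since $L^\infty\subset BMO\subset B^0_{\infty,\infty}$, it is enough that $\n u\in L^1_tL^\infty_x$. Up to the cutoff and the period, the system is invariant under the scaling $\rho(\l x,\l^\a t)$, $\l^{\a-1}u(\l x,\l^\a t)$. Condition \eqref{e:BKM} is critical for this scaling, whereas \eqref{e:old} is subcritical. Its form comes from the theory of incompressible fluids \cite{BKM,KOT}, and that of \eqref{e:limsup} from \cite{CD,P}.

The second result removes the velocity instead.

\begin{theorem}\label{t:rho}
Assume \eqref{e:R} for some $R$. The solution extends beyond $T$ in each of the following cases:
\begin{itemize}
\item[(i)] $1\le\a<2$ and $\rho\in L^{1/\b}(0,T;C^{0,\b})$ for some $0<\b\le1$;
\item[(ii)] $0<\a<1$, $n=2$, and $\rho\in L^1(0,T;C^{0,\b})$ for some $\a<\b\le1$.
\end{itemize}
\end{theorem}

Thus for $\a\ge1$ a singularity must either create vacuum or make every H\"older norm of the density unbounded. In the plane, \eqref{e:R} and $\n\rho\in L^1_tL^\infty_x$ suffice for all $\a$, including the range in which the fractional Burgers equation forms shocks. Criteria on the density alone are familiar for the compressible Navier--Stokes system \cite{SWZ}, where they are obtained by different means.

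For $\a\le1$ we also have a criterion of Prodi--Serrin type in every dimension.

\begin{theorem}\label{t:serrin}
Let $0<\a\le1$ and assume \eqref{e:R}. Suppose that $\rho\in L^a(0,T;C^{0,\b})$ and $u\in L^b(0,T;C^{0,\g})$, where $0<\b,\g<1$, $1\le a,b<\infty$,
\[
\b\ge\frac\a a,\qquad \g\ge1-\a+\frac\a b,
\]
and at least one of these two inequalities is strict. Then the solution extends beyond $T$.
\end{theorem}

The closest earlier statement is the criterion $u\in L^\infty_tC^{0,\g}$, $\g>1-\a$, of \cite{LMTX}. It needs no hypothesis on $\rho$, but is confined to unidirectional metric flows.

Our estimates do not use the $e$-quantity. We measure the dissipation in $L^1$ in time, block by block, in the manner of Chemin and Lerner \cite{CL}. This gains a full $\a$ derivatives, which is what the continuity equation requires. For the metric model near a constant state, $L^1$ maximal regularity was used in \cite{DMPW}. Two further ingredients let us treat large densities and topological kernels. The first is a commutator estimate whose main term is linear both in $\|\n u\|_\infty$ and in the top norm of $\rho$, with a constant depending on $\rho$ only through \eqref{e:R}. It holds because moving one endpoint of a communication domain costs no derivative of the density. The second is a density weighted Littlewood--Paley block of the velocity, which obeys a diffusion equation with small errors even when $\rho$ has far fewer than $\a-1$ derivatives.

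The same estimates give global solutions. The nearly aligned flocks of \cite{LRS,S} have a velocity amplitude $\cA_0$ that is small relative to higher order norms of the data. In Theorem~\ref{t:naf} only H\"older norms appear. For example, when $\a>1$ it suffices that $\cA_0(1+\|\n\rho_0\|_\infty)$ be small in terms of the upper and lower bounds of $\rho_0$, however large the derivatives of $u_0$ may be.

We do not settle global regularity for general large data. Nor do we know whether a criterion on the density alone holds when $\a<1$ and $n\ge3$.

\section{Preliminaries}

This section fixes the notation and establishes the estimates on the alignment operator on which the proofs rest.

\subsection{Notation}
Functions on $\T^n$ are regarded as periodic functions on $\R^n$. The norm of a vector or matrix field is the largest of the norms of its entries. We write $[f]_\g$ for the H\"older seminorm of order $0<\g\le1$, and
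\[
\d_zf(x)=f(x+z)-f(x),\qquad \d_z^2f=\d_zf+\d_{-z}f.
\]
The bounds \eqref{e:R} are assumed in all estimates. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $R$, the parameters of the system and the exponents at hand. A constant $C_T$ may also depend on $T$ and on the solution, but not on $t<T$.

\subsection{Paraproducts}
Fix a smooth radial function $0\leq\chi\leq1$ equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $\l_q=2^q$ and $f_{\le q}=\chi(D/\l_q)f$. The blocks $f_q=\D_qf$ are $f_1=f_{\le1}$ and $f_q=f_{\le q}-f_{\le q-1}$ for $q\ge2$. We put $f_{\sim q}=\sum_{|p-q|\le2}f_p$. The space $\cC^s=B^s_{\infty,\infty}$ has the norm
\[
\|f\|_{\cC^s}=\sup_q\l_q^s\|f_q\|_\infty
\]
and coincides with $C^{0,s}$ when $0<s<1$. We use Bernstein's inequalities and the following standard facts \cite[Chapter 2]{BCD}. For $s>0$, $0\le r\le s$ and $0\le\g\le1$,
\begin{equation}\label{e:std}
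\begin{gathered}
\|fg\|_{\cC^s}\lesssim\|f\|_\infty\|g\|_{\cC^s}+\|g\|_\infty\|f\|_{\cC^s},\qquad
\|F(f)\|_{\cC^s}\lesssim1+\|f\|_{\cC^s},\\
\|f\|_{\cC^r}\lesssim\|f\|_\infty^{1-r/s}\|f\|_{\cC^s}^{r/s},\qquad
\|\d_zf\|_{\cC^{s-\g}}\lesssim|z|^\g\|f\|_{\cC^s}.
\end{gathered}
\end{equation}
In the second inequality $f$ takes values in a fixed compact set near which $F$ is smooth.

For $q\ge6$, writing $a=a_{\le q-5}+\sum_{p\ge q-4}a_p$ and comparing Fourier supports gives
\begin{equation}\label{e:bony}
[\D_q,a]g=[\D_q,a_{\le q-5}]g_{\sim q}+\sum_{p\ge q-4}\big(\D_q(a_pg_{\le p+6})-a_pg_q\big).
\end{equation}
The convolution formula for $\D_q$ yields
\begin{equation}\label{e:com}
\|[\D_q,a]g\|_\infty\lesssim\min\{\|a\|_\infty,\l_q^{-\g}[a]_\g\}\|g\|_\infty,\qquad0<\g\le1.
\end{equation}
Together they imply, for $q\geq6$,
\begin{equation}\label{e:transport}
\|[\D_q,u\cdot\n]f\|_\infty\lesssim\|\n u_{\le q-5}\|_\infty\|f_{\sim q}\|_\infty+\sum_{p\ge q-4}\|u_p\|_\infty\max_{r\le p+6}\|\n f_{\le r}\|_\infty.
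\end{equation}

\subsection{Basic properties of the system. Local well-posedness}\label{s:basic}
We rely on the following result, whose first part is from \cite{RS} and whose second part is \cite[Theorem 1.1]{LRS}.

\begin{theorem}\label{t:local}
Let $m\ge m(\a,n)$, $u_0\in H^{m+1}$, $\rho_0\in H^{m+\a}$ and $\rho_0>0$. Then \eqref{e:main}--\eqref{e:kernel} has a unique non-vacuous solution on some interval $[0,T)$ with
\[
u\in C_w([0,T);H^{m+1})\cap L^2_{\rm loc}([0,T);H^{m+1+\a/2}),\qquad\rho\in C_w([0,T);H^{m+\a}).
\]
If $T<\infty$ and \eqref{e:old} holds, the solution extends beyond $T$ in this class.
\end{theorem}

We take $m(\a,n)>n/2+3$. Then $(u,\rho)$ is continuous on $[0,T)$ with values in $C^4\times C^3$, and $\p_tu$ is continuous with values in $C^1$. This justifies the computations below.

The amplitude $\cA(t)=\max_{x,y}|u(x,t)-u(y,t)|$ and the norm $\|u(t)\|_\infty$ do not increase, and the mean velocity $\bar u=\int\rho u/\int\rho$ is conserved. A Galilean transformation affects none of our hypotheses, so we assume $\bar u=0$. Each component of $u$ then vanishes somewhere, and
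\begin{equation}\label{e:max}
\|u\|_\infty\le\cA_0,\qquad\|u\|_\infty\lesssim\|\n u\|_\infty.
\end{equation}

Let $\k=\tau/n$ and
\[
\mu(z)=\frac{|\O_0|^{-\k}h(z)}{|z|^{n+\a}},\qquad
\langle\rho\rangle_z(x)=\fint_{\O(x,x+z)}\rho,\qquad
k_z(x)=\frac{\rho(x+z)}{\langle\rho\rangle_z^\k(x)},\qquad k_0=\rho^{1-\k}.
\]
The velocity equation reads $\p_tu+u\cdot\n u=\cL u$, where $\cL$ and its constant coefficient model $\L$ are
\[
\cL f=p.v.\int_{\R^n}k_z\,\d_zf\,\mu\dz,\qquad\L f=-\frac12\int_{\R^n}\d^2_zf\,\mu\dz.
\]
Principal values are computed by the identity
\begin{equation}\label{e:sym}
p.v.\int a_z\d_zf\,w\dz=\frac12\int\big(a_z\d_z^2f+(a_{-z}-a_z)\d_{-z}f\big)w\dz,
\end{equation}
where $w(z)$ is even and $a_z$ is a function of $x$ or a linear operator acting in $x$. The symmetry of the domains makes $\rho(y)k_z(y)$ invariant under $(y,z)\mapsto(y+z,-z)$. Hence
\begin{equation}\label{e:weak}
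\int\psi\,\rho\,\cL f\dy=-\frac12\iint\rho\,k_z\,\d_zf\,\d_z\psi\,\mu\dz\dy.
\end{equation}
Here either $\psi$ is a Schwartz function and $y\in\R^n$, or $\psi$ is periodic and $y\in\T^n$.

The following quantities are used throughout:
\begin{gather*}
X_s=1+\|\rho\|_{\cC^s},\qquad N_s=X_s^{1/s},\qquad U_q=\|u_q\|_\infty,\qquad G=\|\n u\|_\infty,\\
G_q=\max_{r\le q+6}\|\n u_{\le r}\|_\infty,\qquad
V(t)=\int_0^tG\dt',\qquad Z_s(t)=\sup_q\l_q^{1+s}\int_0^tU_q\dt'.
\end{gather*}
Note that $Z_s(t)$ is finite for $t<T$ and $s\leq3$, and that
\begin{equation}\label{e:easy}
G_q\lesssim G,\qquad V\lesssim Z_s,\qquad N_r\lesssim N_s\qquad(0<r\le s).
\end{equation}

\subsection{Regularity of the kernel}
The operator $\n_x-\n_z$ moves the point $x$ while keeping $x+z$ fixed. The next lemma shows that applying it to $k_z$ costs a factor $|z|^{-1}$ and no smoothness.

\begin{lemma}\label{l:k}
Let $0<|z|\le r_0$, $0<s\le3$, $0<\z<\min\{1,s\}$ and $0<\b<1$. Then
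\begin{gather}
\|k_z\|_{\cC^s}+|z|\,\|(\n_x-\n_z)k_z\|_{\cC^s}\lesssim X_s,\qquad\|k_z-k_0\|_{\cC^{s-\z}}\lesssim|z|^\z X_s,\label{e:k1}\\
[k_z]_\b\lesssim X_\b,\qquad\|k_z-k_0\|_\infty+|z|\,\|(\n_x-\n_z)k_z\|_\infty\lesssim|z|^\b X_\b.\label{e:k2}
\end{gather}
\end{lemma}

\begin{proof}
The function $\langle\rho\rangle_z$ is an average of translates of $\rho$ by vectors of length $O(|z|)$, and it takes values in $[R^{-1},R]$. This and \eqref{e:std} give the bounds on $k_z$ itself. Next,
\[
k_z-k_0=\langle\rho\rangle_z^{-\k}\,\d_z\rho+F(\rho,\langle\rho\rangle_z)\,(\langle\rho\rangle_z-\rho)
\]
with $F$ smooth on $(0,\infty)^2$. The two differences on the right are $O(|z|^\b X_\b)$ in $L^\infty$ and $O(|z|^\z X_s)$ in $\cC^{s-\z}$. Both bounds on $k_z-k_0$ follow, the one in \eqref{e:k1} by the product inequality and $X_\z X_{s-\z}\lesssim X_s$.

Near a given $z$ choose $O_z$ smooth and homogeneous of degree zero, so that $A_z=|z|O_z$ satisfies $|\n_zA_z|\lesssim1$. Then
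\[
(\p_{x_i}-\p_{z_i})\langle\rho\rangle_z(x)=\fint_{\O_0}v(y)\cdot\n_y\big[\rho(x+A_zy)\big]\dy,\qquad v(y)=A_z^{-1}\big(\mathbf e_i-(\p_{z_i}A_z)y\big).
\]
We have $|v|+|\n\cdot v|\lesssim|z|^{-1}$ on $\O_0$. By the divergence theorem the integral equals $\int\rho(x+\xi)\,\mathrm d\nu(\xi)$, where the signed measure $\nu$ depends only on $z$ and $i$, is supported in $|\xi|\lesssim|z|$, and has total variation $O(|z|^{-1})$. Taking $\rho$ constant shows that $\nu$ has total mass zero. Since $\n_x-\n_z$ annihilates $\rho(x+z)$,
\[
(\p_{x_i}-\p_{z_i})k_z(x)=-\k\,\rho(x+z)\,\langle\rho\rangle_z^{-\k-1}(x)\int\d_\xi\rho(x)\,\mathrm d\nu(\xi).
\]
The two remaining bounds follow from this formula and \eqref{e:std}.
\end{proof}

\subsection{Coercivity of the topological diffusion}
We need a variable coefficient form of the frequency localized maximum principle of Wang and Zhang \cite{WZ}.

\begin{lemma}\label{l:coerc}
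There are $q_0\ge6$ and $c>0$ with the following property. Let $q\ge q_0$, and let $f(\cdot,t)$ be a trigonometric polynomial, $C^1$ in $t$, with no frequencies in $|\xi|<\l_q/4$. Let $K$ be either $\cL$ or $-k_0\L$, and let $v$ be any vector field. Then for almost every $t$
\[
\ddt\|f\|_\infty+c\l_q^\a\|f\|_\infty\le\|\p_tf+v\cdot\n f-Kf\|_\infty.
\]
\end{lemma}

\begin{proof}
Fix a time at which the locally Lipschitz function $\|f\|_\infty$ is differentiable. After choosing a component and a sign we have $f(x)=\|f\|_\infty$ at some $x$. There $\n f(x)=0$, $\ddt\|f\|_\infty=\p_tf(x)$, and $0\le-\d_zf(x)\le2f(x)$. In particular $-Kf(x)\gtrsim\L f(x)\geq0$.

Let $\eta$ be a Schwartz function of integral one with spectrum in $|\xi|<1/4$. Then $\int\eta(\l_qz)f(x+z)\dz=0$ and $\l_q^n|\eta(\l_qz)|\lesssim\l_q^{-\a}|z|^{-n-\a}$. Splitting the integral at $|z|=r_0/2$ we find
\[
f(x)=-\int\l_q^n\eta(\l_qz)\d_zf(x)\dz\lesssim\l_q^{-\a}\big(\L f(x)+f(x)\big).
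\]
For large $q$ the last term is absorbed, and so $\L f(x)\gtrsim\l_q^\a f(x)$.
\end{proof}

\subsection{The commutator estimate}

\begin{proposition}\label{p:comm}
Let $\max\{0,\a-1\}<s\le3$. For every $\e>0$ and $q\ge6$,
\[
\|[\D_q,\cL]u\|_\infty\le\e\l_q^\a\|u_{\sim q}\|_\infty+C_\e X_s\sum_{p\ge q-4}\l_p^{\a-1-s}G_p.
\]
\end{proposition}

\begin{proof}
Fix $\z$ with $\max\{0,\a-1\}<\z<\min\{1,s\}$. We apply \eqref{e:bony} with $a=k_z$ and $g=\d_zu$ and integrate in $z$:
\begin{equation}\label{e:split}
[\D_q,\cL]u=I+\sum_{p\ge q-4}\big(\D_qB_pu_{\le p+6}-B_pu_q\big),
\end{equation}
where
\[
I=p.v.\int[\D_q,(k_z)_{\le q-5}]\,\d_zu_{\sim q}\,\mu\dz,\qquad B_pf=p.v.\int(\D_pk_z)\,\d_zf\,\mu\dz.
\]
In the form \eqref{e:sym} the sum and the integrals converge absolutely, by \eqref{e:k1}.

\emph{Low frequencies of the kernel.} We write $I$ as in \eqref{e:sym} and use \eqref{e:com}, \eqref{e:k2} and $X_\z\lesssim N_s^\z$. The term with $\d_z^2$ is bounded by a multiple of
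\[
(N_s/\l_q)^\z\min\{1,\l_q^2|z|^2\}\|u_{\sim q}\|_\infty.
\]
In the other term we use $[k_{-z}-k_z]_\z\lesssim N_s^\z$ if $\l_q|z|\ge1$, and $\|k_{-z}-k_z\|_\infty\lesssim(N_s|z|)^\z$ otherwise. This bounds it by a multiple of
\[
(N_s/\l_q)^\z\min\{1,(\l_q|z|)^{1+\z}\}\|u_{\sim q}\|_\infty.
\]
As $0<\a<1+\z$, integration against $\mu$ gives $\|I\|_\infty\leq C(N_s/\l_q)^\z\l_q^\a\|u_{\sim q}\|_\infty$. Now $C(N_s/\l_q)^\z\le\e+C_\e X_s\l_q^{-s}$ because $\z<s$, and $\l_q\|u_{\sim q}\|_\infty\lesssim G_q$. So $I$ obeys the asserted bound.

\emph{High frequencies of the kernel.} In view of \eqref{e:split} it remains to show that, for $p\ge2$ and $f$ with spectrum in $|\xi|\le\l_{p+7}$,
\begin{equation}\label{e:Bp}
\|B_pf\|_\infty\lesssim X_s\l_p^{\a-1-s}\|\n f\|_\infty.
\end{equation}
Split $\mu=\chi(\l_pz)\mu+(1-\chi(\l_pz))\mu$. By \eqref{e:sym}, \eqref{e:k1} and $\|\n^2f\|_\infty\lesssim\l_p\|\n f\|_\infty$, the first piece contributes at most a multiple of
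\[
X_s\l_p^{-s}\|\n f\|_\infty\int_{|z|\le2/\l_p}\frac{\l_p|z|^2+\l_p^\z|z|^{1+\z}}{|z|^{n+\a}}\dz\lesssim X_s\l_p^{\a-1-s}\|\n f\|_\infty.
\]
For the second piece write $\D_p=\sum_iT_i\p_{x_i}$ with $T_i=\p_{x_i}\Delta^{-1}\D_p$, so that $\|T_ia\|_\infty\lesssim\l_p^{-1-s}\|a\|_{\cC^s}$. Then
\[
\D_pk_z=\sum_i\p_{z_i}T_ik_z+\sum_iT_i(\p_{x_i}-\p_{z_i})k_z.
\]
For fixed $x$ the function $g(z)=\d_zf(x)(1-\chi(\l_pz))\mu(z)$ is smooth, is supported in $1/\l_p\le|z|\le r_0$, and satisfies
\[
|\n g(z)|+|z|^{-1}|g(z)|\lesssim\|\n f\|_\infty|z|^{-n-\a}.
\]
Integrating by parts in $z$ in the first sum and using \eqref{e:k1} in both, we get
\[
\Big|\int\D_pk_z(x)\,g(z)\dz\Big|\lesssim X_s\l_p^{-1-s}\|\n f\|_\infty\int_{|z|\ge1/\l_p}\frac{\mathrm dz}{|z|^{n+\a}}.
\]
This proves \eqref{e:Bp}.
\end{proof}

\section{The continuation criteria}

We first show that the higher norms of a solution grow at most exponentially in $V$. Each criterion is then proved by bounding $V$.

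\subsection{Estimates on the velocity equation}
The block $u_q$ satisfies
\[
\p_tu_q+u\cdot\n u_q-\cL u_q=[\D_q,\cL]u-[\D_q,u\cdot\n]u.
\]
Let $\max\{0,\a-1\}<s\le3$. Lemma~\ref{l:coerc}, Proposition~\ref{p:comm} and \eqref{e:transport} give, for $q\ge q_0$,
\begin{equation}\label{e:Uq}
\ddt U_q+c\l_q^\a U_q\le\e\l_q^\a\sum_{|p-q|\le2}U_p+C\sum_{p\ge q-4}G_pU_p+C_\e X_s\sum_{p\ge q-4}\l_p^{\a-1-s}G_p.
\end{equation}
Put $\s=s+1-\a>0$. The last two terms add up to at most $C_\e\l_q^{-\s}G(\|u\|_{\cC^\s}+X_s)$. For $q<q_0$ we have instead $U_q\lesssim\min\{\|u_0\|_\infty,G\}$, by the maximum principle and \eqref{e:max}. Multiply \eqref{e:Uq} by $\l_q^\s$, integrate in time and take the supremum over $q$. The first term on the right contributes $C\e Z_s(t)$, which is absorbed when $\e$ is small. Thus
\begin{equation}\label{e:vel}
\|u(t)\|_{\cC^\s}+Z_s(t)\lesssim\|u_0\|_{\cC^\s}+\int_0^tG\,\big(\|u\|_{\cC^\s}+X_s\big)\dt'.
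\end{equation}

\subsection{Estimates on the continuity equation}
The function $\ell=\log\rho$ is bounded and satisfies $\p_t\ell+u\cdot\n\ell=-\n\cdot u$. By \eqref{e:transport}, for $q\ge6$,
\[
\ddt\|\ell_q\|_\infty\lesssim G\|\ell_{\sim q}\|_\infty+\sum_{p\ge q-4}\l_pU_p.
\]
The lower blocks are bounded, and $1+\|\ell\|_{\cC^s}$ is comparable to $X_s$ by \eqref{e:std}. Hence for every $0<s\le3$
\begin{equation}\label{e:den}
X_s(t)\lesssim X_s(0)+Z_s(t)+\int_0^tGX_s\dt'.
\end{equation}
We bound $Z_s$ here by \eqref{e:vel}, add \eqref{e:vel}, and apply Gr\"onwall's inequality. The outcome is the following.

\begin{proposition}\label{p:tame}
Assume \eqref{e:R}. Let $\max\{0,\a-1\}<s\le3$ and $\s=s+1-\a$. Then for $t<T$
\[
X_s(t)+\|u(t)\|_{\cC^\s}+Z_s(t)\le C\big(X_s(0)+\|u_0\|_{\cC^\s}\big)e^{CV(t)}.
\]
\end{proposition}

If \eqref{e:R} holds and $V$ is bounded on $[0,T)$, the case $s=3$ bounds $\rho$ and $u$ in $C^2$. The solution then extends by Theorem~\ref{t:local}.

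\subsection{Proof of Theorem~\ref{t:u}}
Assume \eqref{e:R} and \eqref{e:limsup}. By Proposition~\ref{p:tame}, $Z_3(t)\le C_Te^{C_*V(t)}$, where $C_*$ depends only on $R$ and the parameters. We set $c_R=1/(2C_*)$. All but finitely many $q$ satisfy $\int_0^T\|\n u_q\|_\infty\dt\le c_R$, and for the others $\|\n u_q\|_\infty\lesssim\l_q\cA_0$. So for every integer $J\ge0$
\[
V(t)\le\sum_q\int_0^t\|\n u_q\|_\infty\dt'\le C_T+c_RJ+C8^{-J}Z_3(t).
\]
The choice $J=\lceil C_*V(t)\rceil$ gives $V(t)\le C_T+\frac12V(t)$. Thus $V$ is bounded and the solution extends.

Now assume \eqref{e:BKM}. Integrating the continuity equation along characteristics gives \eqref{e:R} for some $R$. For $q\ge2$,
\[
\|\n u_q\|_\infty\lesssim\|\n\cdot u_q\|_\infty+\|\curl u_q\|_\infty\lesssim\|\n\cdot u\|_\infty+\|\curl u\|_{\cC^0}.
\]
The left side tends to zero as $q\to\infty$ for each $t<T$. By dominated convergence the upper limit in \eqref{e:limsup} is zero. \qed

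\subsection{Proof of Theorem~\ref{t:serrin}}
By \eqref{e:easy} we may decrease $\b$ while keeping $a\b$ fixed, so we assume $\b<1-\g$. The hypothesis on $\g$ reads $1-\g\le\a(1-1/b)$, and in particular $b>1$. Define $\th$ by $1/a=\th(1-1/b)$. Then
\[
\th(1-\g)\le\a/a\le\b,
\]
and one of these inequalities is strict. Consequently $0<\th<1$ and $r:=\b-\th(1-\g)>0$. Put $\s=r+1-\a>0$ and $B=[u]_\g$. From $G_p\lesssim\min\{G,\l_p^{1-\g}B\}$ we obtain
\[
G_p\le\e\l_p^\a+C_\e B^b,\qquad\l_p^{\a-1-\b}G_p\lesssim\l_p^{-\s}B^\th G^{1-\th}.
\]
Take $s=\b$ in \eqref{e:Uq}, which is allowed since $\a\le1$, and use these two bounds in its last two terms respectively. We multiply by $\l_q^\s$, integrate, take the supremum over $q$, and absorb $C\e Z_r$. The blocks with $q<q_0$ are bounded by \eqref{e:max}. This yields
\[
\|u(t)\|_{\cC^\s}+Z_r(t)\le C_T+C\int_0^tB^b\|u\|_{\cC^\s}\dt'+C\int_0^tX_\b B^\th G^{1-\th}\dt'.
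\]
Since $1/a+\th/b+(1-\th)=1$, the last integral is at most $C_TV(t)^{1-\th}$. By Gr\"onwall's inequality and \eqref{e:easy},
\[
V(t)\lesssim Z_r(t)\le C_T\big(1+V(t)^{1-\th}\big).
\]
Hence $V$ is bounded. \qed

\subsection{Proof of Theorem~\ref{t:rho}}
In case (i) the hypothesis gives $N_\b\in L^1(0,T)$, and by \eqref{e:easy} this remains true when $\b$ is decreased. The three ranges of $\a$ need different arguments.

\subsubsection{Case $1<\a<2$}
Proposition~\ref{p:comm} requires more than $\a-1$ derivatives of the density. To go below this level we use the conservative form of the equations, through the quantity
\[
W_q=\rho_{\le q-5}\,(\rho u)_q-\rho_q\,(\rho u)_{\le q-5}.
\]
It is modeled on Favre's density weighted filtering, which was combined with Littlewood--Paley theory in \cite{LeS}. Because there is no division by a filtered density, $W_q$ has no frequencies in $|\xi|<\l_q/4$.

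\begin{lemma}\label{l:W}
Let $0<\b<\a-1<\th\le1$ and $E_q=[u]_\th\,\l_q^{-\th}\min\{1,X_\b\l_q^{-\b}\}$. Then for $q\ge q_0$
\begin{equation}\label{e:W}
\int_0^tU_q\dt'\lesssim\l_q^{-\a}\cA_0+(1+\cA_0)\int_0^tE_q\dt'.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|W_q(0)\|_\infty\lesssim\cA_0$, Lemma~\ref{l:coerc} reduces the claim to the pointwise bounds
\begin{equation}\label{e:W2}
|W_q-\rho^2u_q|\lesssim E_q,\qquad|\p_tW_q+k_0\L W_q|\lesssim(1+\cA_0)\l_q^\a E_q.
\end{equation}
Fix $(x,t)$ and write $\l=\l_q$, $H=[u]_\th$, $\omega=\min\{1,X_\b\l^{-\b}\}$ and $\rho_*=\rho(x,t)$. Then
\begin{equation}\label{e:osc}
|\rho(y)-\rho_*|\lesssim\omega\,(1+\l|y-x|)^\b.
\end{equation}
Let $\Psi$ and $\Phi$ be the convolution kernels of $f\mapsto f_q$ and $f\mapsto f_{\le q-5}$. They are fixed Schwartz functions rescaled to length $1/\l$, with integrals $0$ and $1$. The function $F=W_q-\rho_*^2u_q$ is therefore given by
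\[
F(x')=\iint\Psi(x'-y)\Phi(x'-y')\big(\rho(y)\rho(y')-\rho_*^2\big)\big(u(y)-u(y')\big)\dy\dy'.
\]
By \eqref{e:osc}, $|F(x')|+\l^{-2}|\n^2F(x')|\lesssim E_q(1+\l|x'-x|)^\b$. At $x'=x$ this is the first bound in \eqref{e:W2}. It also gives
\begin{equation}\label{e:LF}
|\L F(x)|\lesssim E_q\int\min\{\l^2|z|^2,(\l|z|)^\b\}\,\mu\dz\lesssim\l^\a E_q.
\end{equation}

The quantity $W_q$ does not change when a constant vector is subtracted from $u$. We subtract the value of $u$ at the fixed point $(x,t)$ and call the difference $v$. Then $|v(y,t)|\lesssim H|y-x|^\th$, and with $S=\rho\cL u$,
\[
\p_t\rho=-\n\cdot(\rho u),\qquad\p_t(\rho v)=-\n\cdot(\rho u\otimes v)+S.
\]
At $(x,t)$ the convolutions of $\p_t\rho$, $\rho v$ and $\n\cdot(\rho u\otimes v)$ with $\Psi$ or $\Phi$ are respectively $O(\cA_0\l)$, $O(H\l^{-\th})$ and $O(\cA_0H\l^{1-\th})$. Hence at this point
\begin{equation}\label{e:dtW}
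\p_tW_q=\rho_{\le q-5}S_q-\rho_qS_{\le q-5}+O(\cA_0H\l^{1-\th}).
\end{equation}
The error is $O(\cA_0\l^\a E_q)$, because $\l^{1-\a}\le\l^{-\b}\le\omega$.

We evaluate the blocks of $S$ by \eqref{e:weak}, with $\psi(y)$ equal to $\Psi(x-y)$ or $\Phi(x-y)$. Since $\th+\b<\a<\th+1$,
\begin{align*}
\iint|\d_zu(y)|\,|\d_z\psi(y)|\,(1+\l|y-x|+\l|z|)^\b\mu\dz\dy
&\lesssim H\int|z|^\th\min\{\l|z|,(\l|z|)^\b\}\,\mu\dz\\
&\lesssim H\l^{\a-\th}.
\end{align*}
The coefficient $\rho(y)k_z(y)$ is bounded, and by \eqref{e:osc} it differs from $\rho_*^{2-\k}$ by at most a multiple of $\omega(1+\l|y-x|+\l|z|)^\b$. It follows that
\[
|S_q(x)|+|S_{\le q-5}(x)|\lesssim H\l^{\a-\th},\qquad|S_q(x)+\rho_*^{2-\k}\L u_q(x)|\lesssim\l^\a E_q.
\]
Also $|\rho_q(x)|+|\rho_{\le q-5}(x)-\rho_*|\lesssim\omega$. So \eqref{e:dtW} becomes
\[
\p_tW_q(x)=-\rho_*^{3-\k}\L u_q(x)+O\big((1+\cA_0)\l^\a E_q\big).
\]
Together with \eqref{e:LF} this is the second bound in \eqref{e:W2}.
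\end{proof}

To prove the theorem, decrease $\b$ so that $\b<\a-1$ and choose $\max\{\a-1,1-\b\}<\th<1$. Then
\[
\sum_q\l_qE_q=[u]_\th\sum_q\l_q^{1-\th}\min\{1,(N_\b/\l_q)^\b\}\lesssim[u]_\th N_\b^{1-\th}\lesssim G^\th(\cA_0N_\b)^{1-\th}.
\]
We multiply \eqref{e:W} by $\l_q$ and sum, using $\sum_q\l_q^{1-\a}<\infty$ and, for $q<q_0$, the bound \eqref{e:max}. By H\"older's inequality
\[
V(t)\le C_T+C_TV(t)^\th\|N_\b\|_{L^1(0,T)}^{1-\th}.
\]
Hence $V$ is bounded.

\subsubsection{Case $\a=1$}
We take $\b<1$ and write $N=N_\b$. It is enough to bound $[u]_\g$ on $[0,T)$ for some $0<\g\le1/2$, since Theorem~\ref{t:serrin} then applies with $a=1/\b$ and any $b>1/\g$. We use a two-point maximum principle in the spirit of \cite{IL,KNV}. The idea of taking $\g$ small relative to the amplitude is from \cite{CTV}. The constants below do not depend on $\g\in(0,1/2]$.

Let $f$ be a component of $u$. The function $M(t)=[f(t)]_\g$ is locally Lipschitz. Fix a time at which it is positive and differentiable, and choose $x\ne y$ in $\R^n$ with $f(x)-f(y)=M\xi^\g$, where $\xi=|x-y|$. The gradients $\n f(x)$ and $\n f(y)$ both equal $v=\g M\xi^{\g-2}(x-y)$. Therefore
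\begin{equation}\label{e:M}
M'=\xi^{-\g}\big(\p_tf(x)-\p_tf(y)\big)\le\g\cA_0M\xi^{-1}+\xi^{-\g}\big(\cL f(x)-\cL f(y)\big).
\end{equation}
Put $k^*(z)=\min\{k_z(x),k_z(y)\}$, $k'(z)=k_z(x)-k^*(z)$ and $k''(z)=k_z(y)-k^*(z)$. Then $\cL f(x)-\cL f(y)=J_0+J_1+J_2$, where
\[
J_0=\int k^*\big(\d_zf(x)-\d_zf(y)\big)\mu\dz,\quad J_1=p.v.\int k'\d_zf(x)\mu\dz,\quad J_2=-p.v.\int k''\d_zf(y)\mu\dz.
\]

The difference in $J_0$ equals $f(x+z)-f(y+z)-M\xi^\g\le0$. For $K\geq 1$, the balls of radius $K\xi$ centered at $x$ and $y$ differ by a fraction $O(1/K)$ of their volume, and $|f-f(x)|\le M((K+1)\xi)^\g$ on both. So for a large $K=K(n)$
\[
\Big|\fint_{|z|<K\xi}\big(f(x+z)-f(y+z)\big)\dz\Big|\le\frac12M\xi^\g.
\]
If $K\xi\le r_0/2$ this gives $J_0\le-cM\xi^{\g-1}$. Otherwise $N\xi\gtrsim1$ and $J_0\le0$. In both cases
\[
J_0\le M\xi^{\g-1}\big(-c+C(N\xi)^\b\big).
\]

By \eqref{e:k2} we have $0\le k'\lesssim(N\xi)^\b$ and $|k'(z)-k'(-z)|\lesssim(N|z|)^\b$. For $|z|\le\xi/2$,
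\[
\d_zf(x)\le M\big(|x-y+z|^\g-\xi^\g\big)\le v\cdot z+CM\xi^{\g-2}|z|^2,
\]
and $\d_zf(x)\le M|z|^\g$ for all $z$. The linear term sees only the odd part of $k'$, so
\[
J_1\lesssim M\int_{|z|\le\xi/2}\frac{\xi^{\g-1}N^\b|z|^{1+\b}+(N\xi)^\b\xi^{\g-2}|z|^2}{|z|^{n+1}}\dz+M(N\xi)^\b\int_{|z|>\xi/2}\frac{\mathrm dz}{|z|^{n+1-\g}}.
\]
Thus $J_1\le CM\xi^{\g-1}(N\xi)^\b$. The same argument bounds $J_2$, starting from $-\d_zf(y)\le M(|x-y-z|^\g-\xi^\g)$.

Choose $\g$ so that $\g\cA_0\le c/2$. Then \eqref{e:M} and Young's inequality give
\[
M'\le\frac M\xi\Big(-\frac c2+C(N\xi)^\b\Big)\le C'NM.
\]
Since $N\in L^1(0,T)$, $M$ is bounded.

\subsubsection{Case $0<\a<1$, $n=2$}
We may assume $\a<\b<1$. The matrix $A_{ij}=\p_ju_i$ satisfies
\[
(\p_t+u\cdot\n)A+A^2=\cL A+F,\qquad F_{ij}=\int(\p_{x_j}k_z)\,\d_zu_i\,\mu\dz.
\]
Denote trace-free parts by $\circ$. For $2\times2$ matrices the Cayley--Hamilton theorem gives $(A^2)^\circ=(\n\cdot u)A^\circ$. This is the structure behind the vorticity and spectral gap equations of He and Tadmor \cite{HT} for bounded kernels. By the continuity equation, $w=A^\circ/\rho$ satisfies
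\[
\rho\,(\p_t+u\cdot\n)w=\cL(\rho w)+F^\circ=\int k_z\,\rho(\cdot+z)\,\d_zw\,\mu\dz+w\,\cL\rho+F^\circ.
\]
The integral is nonpositive at a maximum of an entry of $w$ and nonnegative at a minimum. Also $\|\cL\rho\|_\infty\lesssim X_\b$, because $\b>\a$. Hence
\begin{equation}\label{e:w}
\ddt\|w\|_\infty\lesssim X_\b\|w\|_\infty+\|F\|_\infty.
\end{equation}

In $F$ we write $\p_{x_j}k_z=\p_{z_j}(k_z-k_0)+(\p_{x_j}-\p_{z_j})k_z$ and integrate the first term by parts. By \eqref{e:k2} the boundary term on $|z|=\e$ is $O(\e^{\b-\a})$ and vanishes in the limit, and
\[
|F(x)|\lesssim X_\b\int_{|z|\le r_0}\Big(|\n u(x+z)|+\frac{|\d_zu(x)|}{|z|}\Big)\frac{\mathrm dz}{|z|^{2+\a-\b}}.
\]
Fix a finite $p$ with $2/p<\b-\a$. By the H\"older and Morrey inequalities the integral is at most $C\|\n u\|_p$. The identity $\p_j(\n\cdot u)=2\sum_i\p_iA^\circ_{ij}$ shows that $\n u$ is obtained from $A^\circ$ by a smooth homogeneous Fourier multiplier of degree zero. Therefore
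\[
\|\n u\|_p+\|\n u\|_{\cC^0}\lesssim\|A^\circ\|_\infty\lesssim\|w\|_\infty.
\]
Now \eqref{e:w} reads $\ddt\|w\|_\infty\lesssim X_\b\|w\|_\infty$, with $X_\b\in L^1(0,T)$. So $\|\n u\|_{\cC^0}$ is bounded on $[0,T)$. By dominated convergence the upper limit in \eqref{e:limsup} is zero, and Theorem~\ref{t:u} applies. This completes the proof of Theorem~\ref{t:rho}. \qed

\section{Global solutions}

The constants in Proposition~\ref{p:tame} and Lemma~\ref{l:W} do not depend on the length of the time interval. This allows us to construct nearly aligned flocks under a low regularity smallness condition.

\begin{theorem}\label{t:naf}
Let $0<\b\le\min\{1,\a\}$ and $R\ge1$. There is $\e_0>0$, depending only on $\b$, $R$ and the parameters of the system, with the following property. Let the data be as in Theorem~\ref{t:local}, with $R^{-1}\le\rho_0\le R$ and
\[
\cA_0^\b\,Y_0\le\e_0,\qquad
Y_0=\begin{cases}1+[\rho_0]_\b,&1<\a<2,\\1+[\rho_0]_\b+[u_0]_{1-\a+\b},&0<\a\le1.\end{cases}
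\]
Then the solution is global and $\cA(t)\le C\cA_0e^{-ct}$. Moreover, $\rho(\cdot+t\bar u,t)$ converges in $C^2$ to a positive profile $\rho_\infty$ at an exponential rate.
\end{theorem}

\begin{proof}
We take $\bar u=0$ and $\e_0\le1$, so that $\cA_0\le1$. When $\a>1$ we may assume $\b<\a-1$, because interpolation gives $\cA_0^{\b'}(1+[\rho_0]_{\b'})\lesssim\e_0^{\b'/\b}$ for $\b'<\b$. Let $[0,t^*)$ be the largest interval on which the solution exists and $V<1$. There \eqref{e:R} holds with $e^nR$ in place of $R$.

We first claim that $Z_\b\lesssim Y_0$ on $[0,t^*)$. For $\a\le1$ this is Proposition~\ref{p:tame} with $s=\b$. For $\a>1$ we use Lemma~\ref{l:W} with $\th=1$, and \eqref{e:max} for $q<q_0$, to get
\[
Z_\b(t)\lesssim\cA_0+\int_0^tGX_\b\dt'.
\]
The claim then follows from \eqref{e:den} and Gr\"onwall's inequality.

Next we prove alignment on $[0,t^*)$, by the argument of \cite{LRS}. Let $\tilde u$ be the unweighted mean of $u$. By \eqref{e:weak} and Plancherel's theorem,
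\[
\ddt\int\rho|u|^2\le-c\int_{|z|<r_0/2}\|\d_zu\|_2^2\dz\le-c'\int\rho|u-\tilde u|^2\le-c'\int\rho|u|^2,
\]
where the last step uses $\int\rho u=0$. Thus $\|u\|_2\lesssim\cA_0e^{-ct}$. Evaluating the velocity equation at an extremum of the largest component, and keeping only $|z|<r_0/2$ in $\cL$, gives
\[
\ddt\|u\|_\infty\le-c\|u\|_\infty+C\|u\|_2.
\]
Hence $\|u\|_\infty\lesssim\cA_0e^{-ct}$, with a smaller $c$.

These two estimates bound $\int_0^tU_q\dt'$ by $CY_0\l_q^{-1-\b}$ and by $C\cA_0$. Consequently
\[
V(t)\lesssim\sum_q\min\{\l_q\cA_0,\l_q^{-\b}Y_0\}\lesssim(\cA_0^\b Y_0)^{1/(1+\b)},\qquad t<t^*.
\]
For small $\e_0$ this gives $V\le1/2$ on $[0,t^*)$. If $t^*$ were finite, Theorem~\ref{t:u} would extend the solution past $t^*$ with $V<1$. So $t^*=\infty$.

Finally, Proposition~\ref{p:tame} bounds $\rho$ in $\cC^3$ and $u$ in $\cC^{4-\a}$ for all time. By interpolation $\|\n u\|_\infty$ decays exponentially, and hence so does $\|\p_t\rho\|_\infty$. Thus $\rho$ converges uniformly at an exponential rate to some $\rho_\infty\ge e^{-n}R^{-1}$. One more interpolation gives the convergence in $C^2$.
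\end{proof}

\end{document}
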